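\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\floor}[1]{\lfloor{#1}\rfloor}
\newcommand{\ceil}[1]{\lceil{#1}\rceil}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Brk}{Brk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Rea}{Re}

\title{The strength of the determinant is linear}
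\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strength of a form is the least number of reducible forms that add up to it. The $n\times n$ determinant $\Det_n$ has strength at most $n$, while the best published lower bound valid for all $n$ is of order $n^{0.475}$. Working in characteristic zero, we:
\begin{itemize}
\item Determine the strength of $\Det_n$ up to a factor of two: it is at least $n/2+1$ for every $n\ge 2$.
\item Extend Dieudonn\'e's theorem on spaces of singular matrices to equations of arbitrary degree: if a component of a variety defined by equations of degree at most $D$ consists of singular matrices, then its codimension is at least $n+1-D$. This is sharp for every $1\le D\le n$.
\item Deduce that the largest ratio between strength and Birch rank is of order $d$ in every degree $d$, and that layered algebraic branching programs for $\Det_n$ have at least $\floor{n^2/4}$ vertices.
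\end{itemize}
The main tool is a new Lefschetz-type theorem, whose range depends on the degree of the equations but not on their number. We prove it by applying Morse theory to the singular values of a matrix.
\end{abstract}

\section{Introduction}

How many products does it take to write down the determinant? The \emph{strength} $\str(f)$ of a form $f$ is the least $r$ for which
\[
f=g_1h_1+\cdots+g_rh_r
\]
with all $g_i,h_i$ forms of positive degree. Expanding along a row shows that $\str(\Det_n)\le n$. Lower bounds are harder to come by. The standard one says that the strength is at least half the codimension of the singular locus (see~\cite{AH20,GGIL22}). For the determinant this codimension is $4$, whatever the size of the matrix.

Lampert and Moshkovitz~\cite{LM25} began the study of short expansions of $\Det_n$. They showed that $n$ products are needed if each has a linear factor, and that $\log_2 n+1$ are needed if all factors are multilinear. For unrestricted factors they conjectured that $\str(\Det_n)\to\infty$, and raised the possibility that the row expansion is essentially optimal. Chen and Zhao~\cite{CZ26} proved the conjecture, in every characteristic. Using the torsion in the Chow ring of $\mathrm{PGL}_p$, they showed that $\str(\Det_p)=p$ for primes $p$. From this they derived
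\[
\str(\Det_n)\ge \frac{p}{n-p+1}\ge(1-o(1))\,n^{0.475},
\]
where $p$ is the largest prime not exceeding $n$. They also showed that the number of products needed in the multilinear case is $n-o(n)$.

Our first result gives the order of growth of the strength. In characteristic zero it improves the bound above for every composite $n$.

\begin{main}[see Corollary~\ref{cor:strength}]\label{main:strength}
Over any field of characteristic zero, and for every $n\ge 2$,
\[
\ceil{n/2}+1\le\str(\Det_n)\le n .
\]
\end{main}

The bound improves when the products have factors of small degree.

\begin{main}[see Theorem~\ref{thm:degree}]\label{main:degree}
Over a field of characteristic zero, suppose that $\Det_n=\sum_{i=1}^r g_ih_i$, where the $g_i,h_i$ are forms and $1\le\deg g_i\le D$. Then $r\ge n+1-D$.
\end{main}

For $D=1$ this is the slice rank bound of~\cite{LM25}. It is also tight for $D=2$ and even $n\ge4$ (see Remark~\ref{rem:pfaffian}), and it is asymptotically tight whenever $D=o(n)$.

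The case $D=1$ rests on a theorem of Dieudonn\'e~\cite{Die49}, later extended by Flanders~\cite{Fla62} and Meshulam~\cite{Mes85}: a linear space of singular $n\times n$ matrices has codimension at least $n$. We obtain Theorems~\ref{main:strength} and~\ref{main:degree} from a nonlinear version of this fact. It allows any number of equations, and any number of auxiliary variables.

\begin{main}[see Theorem~\ref{thm:component}]\label{main:component}
Let $g_1,\ldots,g_s$ be polynomials in $(x,y)\in M_n(\C)\times\C^m$, of degree at most $D$ in $x$ and of arbitrary degree in $y$. Let $Y$ be an irreducible component of their common zero set. If $\det x=0$ throughout $Y$, then
\[
\codim Y\ge n+1-D .
\]
\end{main}

Theorem~\ref{main:component} is sharp for every $1\le D\le n$. Indeed, the matrices whose first $D$ rows are linearly dependent form an irreducible variety of codimension $n+1-D$, and it is cut out by $D\times D$ minors.

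The proof is topological. We show that the space of singular matrices, each equipped with a line in its kernel, behaves like a hyperplane section on the complement of any variety defined in degree $D$, up to homological degree about $2(n-D)$. The reason is a comparison of curvatures. Every singular value of a matrix $x$, other than the smallest, supplies two real directions along which a suitable Morse function decreases. Equations of degree $D$ can spoil these directions only for singular values that carry more than a $1/D$ fraction of $|x|^2$, and there are fewer than $D$ of those.

This strategy descends from the Morse-theoretic proofs of the Lefschetz theorem by Andreotti--Frankel~\cite{AF59} and Bott~\cite{Bot59}, and from their extensions to partially positive bundles and to open varieties~\cite{Som78,GM88}. Passing to kernel lines is a standard device for degeneracy loci~\cite{FL81}. Second derivatives of the determinant were used for lower bounds by Mignon and Ressayre~\cite{MR04}, who needed only the rank of the Hessian; here the sizes of the eigenvalues matter. The passage from an expansion to a subvariety of the hypersurface is also the starting point of~\cite{GGIL22,CZ26}.

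We do not determine $\str(\Det_n)$ exactly, and Theorem~\ref{main:component} alone cannot do so (see Remark~\ref{rem:limit}). Our method also does not reach small positive characteristic.

\begin{problem}
Is $\str(\Det_n)$ equal to $n$ for odd $n$, and to $n-1$ for even $n\ge4$?
\end{problem}

\begin{problem}
Does Theorem~\ref{main:component} hold over every algebraically closed field?
\end{problem}

\subsection{Structure versus randomness}

Strength measures how structured a form is. The corresponding measure of randomness is the \emph{Birch rank} $\Brk(f)$, the codimension of the common zero set of the partial derivatives of $f$. Schmidt~\cite{Sch85} proved that over $\C$ the two are equivalent up to a factor depending on the degree. Let
\[
C(d)=\sup_f\frac{\str(f)}{\Brk(f)},
\]
where $f$ ranges over the nonzero complex forms of degree $d$ in any number of variables. Kazhdan, Lampert and Polishchuk~\cite{KLP24} proved that $C(d)\le d-1$, and the result of~\cite{CZ26} gives $C(p)\ge p/4$ for primes $p$. Theorem~\ref{main:strength} shows that the upper bound has the correct order in every degree.

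\begin{corollary}[see Corollary~\ref{cor:birch}]
For every $d\ge2$ we have $(d+2)/8\le C(d)\le d-1$.
\end{corollary}

\subsection{Branching programs}

Lower bounds on strength yield lower bounds for algebraic branching programs~\cite{Kum19,CKSV22,GGIL22}. The quadratic bounds in those papers require a singular locus of large codimension, so their method gives only a linear bound for the determinant. The determinant does have programs of size $O(n^3)$~\cite{MV97}. We prove the following.

\begin{corollary}[see Theorem~\ref{thm:abp}]
Over $\C$, a layered algebraic branching program for $\Det_n$ has size at least $\floor{n^2/4}$. A homogeneous one has size at least $\ceil{3n^2/4}-1$.
\end{corollary}

\section{A Lefschetz theorem for the determinant}\label{sec:lefschetz}

In this section we prove the topological statement behind all of our results. Homology is singular homology with integer coefficients. The \emph{index} of a possibly degenerate critical point is the largest dimension of a real subspace on which the Hessian is negative definite.

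\subsection{The statement}

Fix $n\ge2$, $m\ge0$ and $D\ge1$. Let $V=M_n(\C)\oplus\C$. We write its points as $z=(x,z_0)$, and use the Hermitian norm $|z|^2=\sum_{i,j}|x_{ij}|^2+|z_0|^2$. Put
\[
E=V\times\PP^m,\qquad P=\PP^{n-1}.
\]
Let $g=(g_1,\ldots,g_s)$ be polynomials in $(z,y)\in V\times\C^{m+1}$ that are homogeneous of degree $D$ in $z$, and homogeneous of a common degree $D'\ge0$ in $y$. Let $B\sub E$ be their common zero set, and let $U=E\sm B$. For $A\sub E$ we write
\[
\wt A=\{(z,[y],[v])\in A\times P:\ xv=0\}.
\]
Note that $\wt E$ is a vector bundle over $\PP^m\times P$. In particular, it is a smooth irreducible variety, and its dimension is $\dim E-1$.

\begin{theorem}\label{thm:lefschetz}
$H_j(U\times P,\wt U)=0$ for every $j<2(n-D)$.
\end{theorem}

\begin{remark}
The range is best possible. Let $m=0$ and $D<n$, and let $g$ be the leading $D\times D$ minor of $x$. Taking Schur complements shows that $(U\times P,\wt U)$ has the homotopy type of $\mathrm{GL}_D(\C)\times(\PP^{n-1},\PP^{n-D-1})$. This pair has nonzero homology in degree $2(n-D)$.
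\end{remark}

Let $S\sub V$ be the unit sphere, and let $N=S\times\PP^m\times P$. We view $N$ as a compact real algebraic manifold, by identifying a line with the orthogonal projection onto it. The expressions
\[
u=\frac{|xv|^2}{|z|^2|v|^2},\qquad G=\frac{|g(z,y)|^2}{|z|^{2D}|y|^{2D'}}
\]
are invariant under scaling each of $z,y,v$, and they define real polynomial functions on $N$. The zero set $N_0=\{u=0\}\sub N$ is the unit sphere bundle of $\wt E$, so it is a compact submanifold. We fix the constants
\[
\theta=1+\frac1{2D},\qquad \kappa=\theta D-1=D-\frac12 ,
\]
and study the function
\[
\varphi=\log u-\theta\log G
\]
on the open set $\{u>0,\ G>0\}\sub N$. The inequality $\theta>1$ will keep the critical points of $\varphi$ away from $B$. The inequality $\kappa<D$ will force them to have large index.

\subsection{No critical points near the zero set}

We use two facts from semialgebraic geometry~\cite[\S8.1 and \S9.6]{BCR98}. First, a polynomial function on a smooth semialgebraic manifold has finitely many critical values. Second, if $p_0$ lies in the closure of a semialgebraic set $T$, then there is a real analytic curve $p(\tau)$ with $p(0)=p_0$ and $p(\tau)\in T$ for all small $\tau>0$. Using such curves to exclude critical points is an idea of Milnor~\cite{Mil68}.

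\begin{lemma}\label{lem:boundary}
There is $\delta>0$ with the following properties.
\begin{enumerate}
\item Neither $G$ nor $G|_{N_0}$ has a critical value in $(0,\delta]$.
\item There is no point of $N$ with $u>0$ and $0<G\le\delta$ at which
\begin{equation}\label{eq:parallel}
d\log u=\lambda\, d\log G\qquad\text{for some }\lambda\ge\theta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The first property holds for all small $\delta$. For the second, let $T$ be the set of points with $u,G>0$ at which~\eqref{eq:parallel} holds. This set is semialgebraic. If the second property fails for every $\delta$, then by compactness the closure of $T$ contains a point $p_0$ with $G(p_0)=0$. Choose an analytic curve $p(\tau)$ as above. Along it,
\[
u\sim c\,\tau^\alpha,\qquad G\sim c'\tau^\beta\qquad(\tau\to0^+),
\]
with $c,c'>0$, $\alpha\ge0$ and $\beta>0$. Evaluating~\eqref{eq:parallel} on the velocity $p'(\tau)$ shows that the multiplier $\lambda(\tau)$ tends to $\alpha/\beta$. Hence $\lambda(\tau)$ is bounded, and
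\begin{equation}\label{eq:alpha-beta}
\alpha\ge\theta\beta>\beta .
\end{equation}

We now evaluate~\eqref{eq:parallel} in a second direction. Represent a point of $T$ by $(z,y,v)$ with $|z|=|y|=|v|=1$. Since $u$ and $G$ are invariant under scaling $z$, the identity~\eqref{eq:parallel} holds for derivatives in every direction of $V$, not only those tangent to $S$. Take the unit vector
\[
\xi=\Big(\frac{(xv)v^*}{|xv|},\,0\Big)\in V .
\]
Then
\[
\partial_\xi\log u=\frac{2}{|xv|}-2\Rea\langle\xi,z\rangle\ge 2u^{-1/2}-2 .
\]
On the other hand, $g$ and its derivatives are bounded on $\{|z|=|y|=1\}$. Thus $|\partial_\xi\log G|\le C_0\,G^{-1/2}$, for a constant $C_0$ depending only on $g$. It follows that
\[
2u^{-1/2}-2\le C_0\,\lambda(\tau)\,G^{-1/2}
\]
along the curve. Letting $\tau\to0$ gives $\alpha\le\beta$, which contradicts~\eqref{eq:alpha-beta}.
\end{proof}

\subsection{The index of a critical point}

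The next lemma is where the determinant enters. The function $\log|g|^2$ is plurisubharmonic, and apart from the value of $D$ this is all that the proof uses about $g$.

\begin{lemma}\label{lem:index}
Every critical point of $\varphi$ has index at least $2(n-D)$.
\end{lemma}

\begin{proof}
Pulling a function back along a submersion does not change the index of a critical point. We may therefore regard $\varphi$ as a function of the vectors $z,y,v$, and take the critical point to satisfy $|z|=|y|=|v|=1$. We keep $y$ fixed, so that
\[
\varphi=\log\frac{|xv|^2}{|v|^2}+\kappa\log|z|^2-\theta\log|g(z,y)|^2 .
\]
Only the first term depends on $v$. At the critical point, $v$ is therefore an eigenvector of $x^*x$, with eigenvalue $\sigma^2=|xv|^2>0$. After unitary changes of basis in the source and the target of $x$, we may assume that
\[
x=\diag(\sigma_1,\ldots,\sigma_{n-1},\sigma),\qquad v=e_n,\qquad \sigma_j\ge0,\quad\sigma>0 .
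\]
We do not assume that the diagonal entries are ordered.

For $a,b,c\in\C^{n-1}$, consider the nearby point given by
\[
x'=x+\sum_{j<n}\big(a_j\,e_je_n^*+b_j\,e_ne_j^*\big),\qquad
z'=(x',z_0),\qquad v'=e_n+\sum_{j<n}c_je_j .
\]
Then $|z'|^2=1+|a|^2+|b|^2$ and $|v'|^2=1+|c|^2$, while
\[
x'v'=\sum_{j<n}(\sigma_jc_j+a_j)e_j+\Big(\sigma+\sum_{j<n}b_jc_j\Big)e_n .
\]
Put $w_j=\sigma_ja_j+\sigma\overline{b_j}$. Expanding the logarithms, we find that the quadratic term in the Taylor expansion of $\varphi(z',y,v')$ is
\begin{equation}\label{eq:hessian}
\sum_{j<n}q_j(a_j,b_j,c_j)+R(a,b).
\end{equation}
Here
\[
q_j=\frac{(\sigma_j^2-\sigma^2)|c_j|^2+2\Rea(c_j\overline{w_j})+|a_j|^2}{\sigma^2}
+\kappa\big(|a_j|^2+|b_j|^2\big),
\]
and $R$ is the quadratic term of $-\theta\log|g(z',y)|^2$. Plurisubharmonicity of $\log|g|^2$ says that
\begin{equation}\label{eq:psh}
R(a,b)+R(ia,ib)\le0 .
\end{equation}

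Let $J$ be the set of indices $j<n$ with $\kappa\sigma_j^2<1$. Since $\sum_j\sigma_j^2\le|z|^2=1$ and $\kappa<D$, at most $D-1$ indices $j<n$ lie outside $J$. Hence
\[
|J|\ge n-D .
\]
Split $J$ into $J_-=\{j\in J:\sigma_j<\sigma\}$ and $J_+=\{j\in J:\sigma_j\ge\sigma\}$. We will find a subspace of real dimension $2|J|$ on which~\eqref{eq:hessian} is negative definite. For $j\notin J$ we set $a_j=b_j=c_j=0$.

For $j\in J_-$ we set $a_j=b_j=0$ and leave $c_j$ free. Then $q_j=\sigma^{-2}(\sigma_j^2-\sigma^2)|c_j|^2$ is negative definite in $c_j$. These variables do not occur in $R$ or in any other $q_k$, so they contribute $2|J_-|$ to the index.

For $j\in J_+$ we have $0\le\kappa(\sigma_j^2-\sigma^2)<1$. We can therefore choose $\varepsilon>0$ so small that the positive numbers $\mu_j=\sigma_j^2-\sigma^2+\varepsilon$ satisfy
\begin{equation}\label{eq:mu}
\kappa\mu_j<1-\varepsilon/\sigma^2\qquad\text{for all }j\in J_+ .
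\end{equation}
Substitute $c_j=-w_j/\mu_j$, which is a real linear function of $(a_j,b_j)$. Call the resulting quadratic form $\hat q_j(a_j,b_j)$. Since $\sigma_j^2-\sigma^2\le\mu_j$, we have
\[
\hat q_j(a_j,b_j)\le\frac{|a_j|^2-|w_j|^2/\mu_j}{\sigma^2}+\kappa\big(|a_j|^2+|b_j|^2\big).
\]
Replacing $(a_j,b_j)$ by $(ia_j,ib_j)$ turns $w_j$ into $i(\sigma_ja_j-\sigma\overline{b_j})$. By the parallelogram law, the average of the two values of $|w_j|^2$ is $\sigma_j^2|a_j|^2+\sigma^2|b_j|^2$. Therefore
\[
\frac{\hat q_j(a_j,b_j)+\hat q_j(ia_j,ib_j)}2
\le\Big(\kappa-\frac{1-\varepsilon/\sigma^2}{\mu_j}\Big)|a_j|^2+\Big(\kappa-\frac1{\mu_j}\Big)|b_j|^2 ,
\]
and both coefficients are negative by~\eqref{eq:mu}.

Let $W\cong\C^{2|J_+|}$ be the space with coordinates $(a_j,b_j)_{j\in J_+}$, and consider the real quadratic form $Q=\sum_{j\in J_+}\hat q_j+R$ on $W$. The last inequality and~\eqref{eq:psh} give
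\[
Q(\omega)+Q(i\omega)<0\qquad\text{for all }\omega\in W\sm\{0\}.
\]
If $Q\ge0$ on a real subspace $W'\sub W$, it follows that $W'\cap iW'=0$, and so $\dim_{\mathbb R}W'\le2|J_+|$. Since $\dim_{\mathbb R}W=4|J_+|$, the form $Q$ is negative definite on a subspace of dimension $2|J_+|$. Together with the variables $c_j$ for $j\in J_-$, this shows that the index is at least $2|J|\ge2(n-D)$.
\end{proof}

\subsection{Completing the proof}

We need the following standard consequence of Morse theory; compare~\cite[\S22]{Mil63}.

\begin{lemma}\label{lem:morse}
Let $M$ be a manifold and let $F\colon M\to[0,\infty)$ be smooth and proper. Suppose that $K=F^{-1}(0)$ is a submanifold, possibly empty or with boundary, and that every critical point outside $K$ has index at least $q$. Then $H_j(M,K)=0$ for $j<q$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\rho$ be regular values of $F$. On the compact set $\{\varepsilon\le F\le\rho\}$, approximate $F$ in the $C^2$ topology by a Morse function that agrees with $F$ near the boundary. If the approximation is close enough, its critical points still have index at least $q$. So, up to homotopy, $\{F\le\rho\}$ is obtained from $\{F\le\varepsilon\}$ by attaching cells of dimension at least $q$. Letting $\rho\to\infty$ gives $H_j(M,\{F\le\varepsilon\})=0$ for $j<q$.

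Let $O$ be an open neighborhood of $K$ that deformation retracts onto $K$. By properness, $\{F\le\varepsilon\}\sub O$ for all small $\varepsilon$. The isomorphism $H_j(M,K)\to H_j(M,O)$ then factors through $H_j(M,\{F\le\varepsilon\})$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
Let $M=\{G>0\}\sub N$ and $M_0=M\cap N_0$. The set $U$ is invariant under scaling $z$, and it contains no point with $z=0$. Thus $(U\times P,\wt U)$ is homeomorphic to $(M,M_0)\times(0,\infty)$, and it suffices to show that $H_j(M,M_0)=0$ for $j<2(n-D)$.

Take $\delta$ from Lemma~\ref{lem:boundary}. Choose a smooth function $\chi\colon(0,\infty)\to[0,\infty)$ such that $\chi=0$ on $[\delta,\infty)$, $\chi'<0$ on $(0,\delta)$, and $\chi(t)\to\infty$ as $t\to0$. Define
\[
F=u\,G^{-\theta}+\chi(G)\colon M\to[0,\infty).
\]
This function is smooth and proper, and its zero set is $K=N_0\cap\{G\ge\delta\}$. By the first part of Lemma~\ref{lem:boundary}, $K$ is a compact submanifold with boundary, and it is a deformation retract of $M_0$. Hence $H_j(M,M_0)\cong H_j(M,K)$.

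We examine the points of $M\sm K$ in three cases.
\begin{itemize}
\item Suppose that $u=0$, so that $G<\delta$. Then $du=0$, because $u$ attains its minimum. Thus $dF=\chi'(G)\,dG\ne0$.
\item Suppose that $u>0$ and $G\le\delta$. Then $dF=0$ would mean that
\[
d\log u=\Big(\theta-\frac{\chi'(G)\,G^{\theta+1}}{u}\Big)d\log G .
\]
The coefficient is at least $\theta$, so Lemma~\ref{lem:boundary} rules this out.
\item Suppose that $u>0$ and $G>\delta$. Then $F=e^\varphi$ near the point. If the point is critical, its index is at least $2(n-D)$ by Lemma~\ref{lem:index}.
\end{itemize}
Lemma~\ref{lem:morse} now applies with $q=2(n-D)$.
\end{proof}

\section{Varieties of singular matrices}

In this section we prove Theorem~\ref{main:component}. If a variety consists of singular matrices, then its codimension drops when we pass from $E$ to $\wt E$. This drop produces a homology class, which Theorem~\ref{thm:lefschetz} forbids in low degrees.

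\begin{theorem}\label{thm:component}
Let $n\ge2$ and $D\ge1$, and let $g_1,\ldots,g_s$ be polynomials in $(x,y)\in M_n(\C)\times\C^m$ of degree at most $D$ in $x$. Let $Y$ be an irreducible component of their common zero set, and let $k$ be the minimum of $\dim\ker x$ over $Y$. If $k\ge1$, then
\[
\codim Y\ge n-D+k .
\]
\end{theorem}

\begin{proof}
We first homogenize. Let $D'$ bound the degrees in $y$, and replace each $g_i$ by $z_0^Dy_0^{D'}g_i(x/z_0,y/y_0)$. We are then in the setting of Section~\ref{sec:lefschetz}. On the open set $\{z_0y_0\ne0\}\sub E$, the new zero set $B$ is the product of $\C^\times$ with the old one. The closure of $\C^\times\times Y$ is therefore an irreducible component of $B$, with the same codimension and the same value of $k$. From now on $Y$ denotes this component, and $r$ denotes its codimension in $E$.

Let $Y^\circ$ be the set of smooth points of $Y$ that lie on no other component of $B$ and satisfy $\dim\ker x=k$. It is open and dense in $Y$. The set $\wt{Y^\circ}$ is a $\PP^{k-1}$-bundle over $Y^\circ$. Its closure $Z\sub\wt B$ is an irreducible subvariety of $\wt E$, of codimension
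\[
e=(\dim E-1)-(\dim Y+k-1)=r-k<r .
\]
Choose a coordinate polydisc $\Omega\sub E$ around a point of $Y^\circ$, such that $\Omega\cap B$ lies in $Y^\circ$ and is the intersection of $\Omega$ with a coordinate subspace. Over $\Omega$, the set $\wt B$ is smooth and coincides with $Z$. Let $\Delta\sub\wt\Omega$ be a small closed disc of complex dimension $e$ that meets $\wt B$ only at its center, and does so transversally. It defines a class
\[
[\Delta]\in H_{2e}(\wt E,\wt U).
\]

We claim that $[\Delta]\ne0$. The subvariety $Z$ has a cycle class in $H^{2e}(\wt E,\wt E\sm Z)$, which takes the value $1$ on a disc transversal to $Z$ at a smooth point~\cite[\S19.1]{Ful98}. Since $\wt U\sub\wt E\sm Z$, this class restricts to $H^{2e}(\wt E,\wt U)$, where it takes the value $1$ on $[\Delta]$. This proves the claim.

On the other hand, the image of $[\Delta]$ in $H_{2e}(E\times P,U\times P)$ is zero. Indeed, this image comes from the group
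\[
H_{2e}\big(\Omega\times P,(\Omega\sm B)\times P\big)\cong H_{2e-2r}(P),
\]
which vanishes because $e<r$.

Finally, both $\wt E$ and $E\times P$ retract onto the zero section $\{z=0\}$, so the inclusion $\wt E\sub E\times P$ is a homotopy equivalence. It follows that $H_{2e}(\wt E,\wt U)\cong H_{2e}(E\times P,\wt U)$. The long exact sequence of the triple $(E\times P,U\times P,\wt U)$ thus contains the segment
\[
H_{2e}(U\times P,\wt U)\longrightarrow H_{2e}(\wt E,\wt U)\longrightarrow H_{2e}(E\times P,U\times P).
\]
We have found a nonzero element in the kernel of the second map, so the first group is nonzero. By Theorem~\ref{thm:lefschetz}, $2e\ge2(n-D)$. In other words, $r\ge n-D+k$.
\end{proof}

\begin{remark}
The proof does not assume that the equations define $Y$ with multiplicity one, and it puts no condition on the other components. This matters in the next section, where we have no control over the scheme defined by the factors of an expansion.
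\end{remark}

\section{Strength of the determinant}

We now return to expansions of $\Det_n$. We prove Theorems~\ref{main:strength} and~\ref{main:degree}, and then discuss how far they are from the truth.

\subsection{The lower bound}

\begin{theorem}\label{thm:degree}
For every $n\ge2$ there is a number $p_0(n)$ such that the following holds over every field whose characteristic is zero or exceeds $p_0(n)$. If $\Det_n=\sum_{i=1}^rg_ih_i$, where the $g_i,h_i$ are forms and $1\le\deg g_i\le D$, then $r\ge n+1-D$.
\end{theorem}

\begin{proof}
Suppose first that the field is $\C$. The common zero set of $g_1,\ldots,g_r$ contains the origin, so it has an irreducible component $Y$. By Krull's height theorem, $\codim Y\le r$. The determinant vanishes on $Y$, so Theorem~\ref{thm:component} gives $\codim Y\ge n+1-D$.

Now fix $n$, and consider expansions that violate the bound. There are finitely many possibilities for $r$, $D$ and the degrees of the factors. For each of them, the existence of an expansion amounts to the solvability of a polynomial system with integer coefficients, whose unknowns are the coefficients of the $g_i$ and $h_i$. We have shown that this system has no complex solution. By the Nullstellensatz, the ideal it generates over $\mathbb Z$ contains a nonzero integer. The system therefore has no solution in characteristic zero, or in any sufficiently large characteristic.
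\end{proof}

\begin{corollary}\label{cor:strength}
Over the same fields, $\ceil{n/2}+1\le\str(\Det_n)\le n$.
\end{corollary}

\begin{proof}
In each product of an expansion, let $g_i$ be a factor of the smaller degree. Then Theorem~\ref{thm:degree} applies with $D=\floor{n/2}$. The upper bound is the expansion along a row.
\end{proof}

\begin{corollary}\label{cor:birch}
For every $d\ge2$ we have $(d+2)/8\le C(d)\le d-1$.
\end{corollary}

\begin{proof}
The partial derivatives of $\Det_d$ vanish exactly on the matrices of rank at most $d-2$, so $\Brk(\Det_d)=4$. The lower bound now follows from Corollary~\ref{cor:strength}. The upper bound is the inequality $\str(f)\le(d-1)\Brk(f)$ for complex forms of degree $d$~\cite[Theorem~A.2]{KLP24}.
\end{proof}

\subsection{Tightness}

\begin{remark}\label{rem:pfaffian}
Let $n\ge4$ be even, and let $\Lambda$ be a constant skew-symmetric $n\times n$ matrix with $\Pf\Lambda=1$. Put $A=x\Lambda x^t$. The classical identity $\det x=\Pf A$, expanded along the first row of $A$, reads
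\[
\det x=\sum_{j=2}^n(-1)^jA_{1j}\Pf\big(A^{(1,j)}\big),
\]
where $A^{(1,j)}$ omits the rows and columns $1$ and $j$. Each $A_{1j}$ is a quadratic form in $x$. So $\str(\Det_n)\le n-1$ for these $n$, and Theorem~\ref{thm:degree} is tight for $D=2$. The case $n=4$ has the same shape as the three-term expansion in~\cite{LM25}.
\end{remark}

\begin{remark}\label{rem:limit}
Our proof uses the number of products only to bound a codimension. Since Theorem~\ref{thm:component} is sharp at $D=\floor{n/2}$, an argument of this kind cannot go beyond $\ceil{n/2}+1$. There is nevertheless room for improvement. The extremal variety, on which the first $D$ rows are dependent, cannot be cut out by fewer than $D(n-D)+1$ equations~\cite{BS90}. For $D=\floor{n/2}$ this is far more than its codimension. Closing the factor of two seems to require using the number of equations itself.
\end{remark}

\section{Branching programs for the determinant}

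A \emph{layered algebraic branching program} is a directed graph whose vertices are partitioned into layers $V_0,\ldots,V_\ell$. Every edge goes from one layer to the next, and is labeled by a polynomial of degree at most one. The first and last layers consist of single vertices, the source $o$ and the sink $o'$. For vertices $w,w'$, let $[w,w']$ be the sum, over all paths from $w$ to $w'$, of the product of the labels along the path. The program computes $[o,o']$, and its \emph{size} is the number of vertices other than $o$ and $o'$. It is \emph{homogeneous} if all labels are linear forms.

For homogeneous programs we follow~\cite{Kum19,GGIL22} and read off an expansion from each layer. For general programs we cut at regularly spaced layers, in the spirit of the depth reduction in~\cite{CKSV22}. This is where we use the auxiliary variables in Theorem~\ref{thm:component}.

\begin{theorem}\label{thm:abp}
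Consider a layered algebraic branching program over $\C$ that computes $\Det_n$, where $n\ge2$.
\begin{enumerate}
\item Its size is at least $\floor{n^2/4}$.
\item If it is homogeneous, then $|V_j|\ge n+1-\min(j,n-j)$ for $0<j<n$. In particular, its size is at least $\ceil{3n^2/4}-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Sigma$ be the size of the program, and put $D=\floor{n/2}$. Among the layers $V_1,\ldots,V_{\ell-1}$, mark those whose index lies in a fixed residue class modulo $D$. We can choose the class so that the marked layers contain $m\le\Sigma/D$ vertices in total. Introduce a variable $y_w$ for each marked vertex $w$, and set $y_o=1$.

Let $w$ be a marked vertex or the sink. Let $V(w)$ be the last marked layer before the layer of $w$, or $V_0$ if there is none, and define
\[
f_w(x,y)=\sum_{w'\in V(w)}y_{w'}\,[w',w] .
\]
The paths involved have length at most $D$, so $f_w$ has degree at most $D$ in $x$. Consider the equations $y_w=f_w$ for all marked $w$, together with $f_{o'}=0$. The first $m$ of them force $y_w=[o,w]$, and the last then says that $\det x=0$. Their zero set is thus the graph of a polynomial map over the hypersurface $\{\det x=0\}$. It is irreducible, of codimension $m+1$. By Theorem~\ref{thm:component} we have $m\ge n-D$, and therefore
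\[
\Sigma\ge D(n-D)=\floor{n^2/4}.
\]

If the program is homogeneous, then $\ell=n$. For $0<j<n$ we have
\[
\Det_n=\sum_{w\in V_j}[o,w]\,[w,o'],
\]
where the factors are forms of degrees $j$ and $n-j$. Theorem~\ref{thm:degree} gives the bound on $|V_j|$. Summing over $j$, the size is at least
\[
(n-1)(n+1)-\floor{n^2/4}=\ceil{3n^2/4}-1. \qedhere
\]
\end{proof}

\end{document}
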